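\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{re}[teo]{Remark}

\begin{document}

\title[Image Milnor numbers from points on a line]{Image Milnor number formulas
from configurations of points on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 58K60; Secondary 14C05, 14C17}
\keywords{Image Milnor number, weighted-homogeneous map-germs, configuration
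spaces, equivariant localisation}

\begin{abstract}
We give a direct proof of the formulas of Pallar\'es and Pe\~nafort for the image
Milnor number of an $\A$-finite weighted-homogeneous map-germ
$(\C^n,0)\to(\C^{n+1},0)$ of any corank, with $n=4$ or $5$. Inclusion--exclusion
expresses this number through a series attached to configurations of points in
$\C^n$. Localisation on $\PP^1$ then reduces the computation of the series to
$n=1$, where it is hypergeometric. The proof uses no Thom polynomials, no
classification or examples of germs, and no computer.
\end{abstract}

\maketitle

\section{Introduction}

When an $\A$-finite map-germ $F\colon(\C^n,0)\to(\C^{n+1},0)$ is perturbed to a
stable map, its image takes the homotopy type of a wedge of $n$-spheres
\cite{Mond}. The number of spheres is the \emph{image Milnor number} $\mu_I(F)$.
Mond's conjecture compares it with the $\A_e$-codimension, and predicts that the
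two agree when $F$ is weighted-homogeneous. This is one reason to look for
expressions of $\mu_I$ in the weights and degrees. Such an expression enters, for
instance, in Rim\'anyi's recent proof of the conjecture for germs of corank one
with $n=3$ \cite{Rim26}.

The expressions are due to Mond for $n=2$ \cite{MondQH}, to Ohmoto for $n=3$
\cite{Ohm16}, and to Pallar\'es and Pe\~nafort for $n=4,5$ \cite{PP}. The proof in
\cite{PP} starts from Ohmoto's theory of Segre--MacPherson Thom polynomials of
multi-singularities, which gives the formulas up to some unknown coefficients.
These are interpolated from a collection of germs, nine of them new, whose
$\A$-finiteness and image Milnor numbers are established with {\sc Singular}.
Later, Koncki and Rim\'anyi \cite{KR} reached $n\leq14$. They show that the
relevant Thom polynomial is governed by the exponential of a \emph{Master Series},
as suggested by Kazarian and Ohmoto. They compute this series by machine from the
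list of Mather singularities and their symmetries, and they pass to $\mu_I$ by
means of Ohmoto's result.

Here we prove the theorem of \cite{PP} without any of these results. A point with
$r$ preimages lies outside the image exactly when
$\sum_k(-1)^k\binom rk$ equals $1$ rather than $0$. Hence $\mu_I$ is an
alternating sum of Euler characteristics of spaces of $k$ distinct points with a
common image. The Poincar\'e--Hopf theorem turns this sum into one term of a series
$Z_n(w,d)$, whose definition does not involve $F$. Two short arguments show that
$\log Z_n$ is a fixed factor times a power series in the quotient Chern classes,
the same for all $n$. Up to degree five, this power series is determined by $Z_1$,
which we write in closed form. The remaining arithmetic is done by hand in Section
\ref{secFormulas}. Apart from the basic facts on stable maps, the results we quote
are general ones: resolution of singularities, MacPherson's Chern class and the
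localisation formula.

The formulas and their exponential shape are not new, and several ideas in the
proof have earlier sources. Multiple point spaces were used to compute $\mu_I$ by
Goryunov and Mond \cite{GoM}. Integrals of tautological classes against MacPherson
classes on Hilbert schemes, and the multiplicativity of their generating series,
were studied by Rennemo \cite{Ren}. Ordered Hilbert schemes, and the
transversality that stable maps enjoy on them, appear in Ohmoto's work on
multi-singularities \cite{Ohm24}. Factorising a generating series over the fixed
points of a toric variety, and using compactness to control the poles of its
logarithm, are techniques from \cite{EGL,MNOP}; see also \cite{GM}. What this
paper adds is their combination into a short proof of the formulas for $\mu_I$.

\section{The formulas for $\mu_I$}\label{secResults}

Throughout, $F=(F^0,\dots,F^n)$ is \emph{weighted-homogeneous} if there are
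positive integers $w_1,\dots,w_n$ and $d_0,\dots,d_n$ with
$F^i(\lambda^{w_1}x_1,\dots,\lambda^{w_n}x_n)=\lambda^{d_i}F^i(x)$. A
\emph{stabilisation} of an $\A$-finite germ $F$ is a one-parameter deformation
$F_t$ which is stable for $t\neq0$. One exists in Mather's nice dimensions, and so
for $n\leq5$ (see \cite{MNB}). Let $B\subset\C^{n+1}$ be a small closed ball around
the origin and, for $t\ne0$ much smaller than its radius, let $X_t$ be the part of
the image of $F_t$ inside $B$. By \cite{Mond},
\begin{equation}\label{eqMu}
\chi(X_t)=1+(-1)^n\mu_I(F).
\end{equation}

\begin{teo}[{\cite[Theorem 2.1]{PP}}]\label{thmMain}
Let $n\leq5$. For every $\A$-finite germ $F\colon(\C^n,0)\to(\C^{n+1},0)$ which is
weighted-homogeneous of type $(w,d)$,
\begin{equation}\label{eqMain}
\mu_I(F)=\frac{(-1)^n}{\sigma_n}\sum_{j=1}^n\tau_j\,\sigma_{n-j},
\end{equation}
where
\begin{align*}
2!\,\tau_1={}&-s_0+c_1,\\
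3!\,\tau_2={}&s_0^2-c_1^2-c_2,\\
4!\,\tau_3={}&-s_0^3-2s_0^2c_1+s_0(c_1^2+16c_2)+2c_1^3-10c_1c_2,\\
5!\,\tau_4={}&s_0^4+5s_0^3c_1+s_0^2(5c_1^2-50c_2)+s_0(-5c_1^3-20c_1c_2+60c_3)\\
&-6c_1^4+34c_1^2c_2-64c_1c_3+108c_2^2+4c_4,\\
6!\,\tau_5={}&-s_0^5-9s_0^4c_1+s_0^3(-25c_1^2+110c_2)
 +s_0^2(-15c_1^3+270c_1c_2-240c_3)\\
&+s_0(26c_1^4+16c_1^2c_2+24c_1c_3-1138c_2^2+336c_4)\\
&+24c_1^5-156c_1^3c_2+276c_1^2c_3+108c_1c_2^2-396c_1c_4+600c_2c_3.
\end{align*}
\end{teo}

To define the symbols, regard the $w_j$ and $d_i$ as variables of degree one, and
as the weights of a torus acting on $V=\C^n$ and $W=\C^{n+1}$. Then $\sigma_k$,
$\delta_k$ and $c_k$ are the parts of degree $k$ of
\[
c(V)=\prod_{j=1}^n(1+w_j),\qquad c(W)=\prod_{i=0}^n(1+d_i),\qquad
c=\frac{c(W)}{c(V)},
\]
respectively, and $s_0=\delta_{n+1}/\sigma_n$. In general we write
$[\,\cdot\,]_k$ for the part of degree $k$.

\section{Configurations of points and the shape of the formulas}\label{secSeries}

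In this section we define the series $Z_n$, state its relation to $\mu_I$, and
determine its structure.

\subsection*{Characteristic classes of configuration spaces}
Cohomology has rational coefficients and is equivariant for a torus, and $e$
denotes the Euler class. We use three standard tools.

\smallskip
\emph{Localisation} \cite{AB}. If $N$ is smooth with compact fixed locus, put
$\int_N\alpha=\sum_Q\int_Q\alpha/e(\nu_Q)$, where $Q$ runs over the fixed
components and $\nu_Q$ is the normal bundle. This integral commutes with proper
push-forward. On classes with compact support it is the usual integral.

\smallskip
\emph{Functorial resolution} \cite[Theorems 3.35 and 3.36, and 3.9.1]{Kol}. Let
$C$ be a smooth dense open subset of a variety $\overline C$. There is a proper
morphism $H\to\overline C$, an isomorphism over $C$, such that $H$ is smooth and
$D=H\setminus C$ is a divisor with simple normal crossings. Its construction
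commutes with pull-back by smooth morphisms, and torus actions on
$(\overline C,C)$ lift to $H$. We write $D_i$ for the components of $D$, and
$D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=H$.

\smallskip
\emph{MacPherson's class} \cite{Mac,Ohm06}. There is an additive map $c_*$ from
invariant constructible functions to equivariant homology, which commutes with
proper push-forward and sends $\one_N$ to $c(TN)\cap[N]$ for smooth $N$. Since
$c(T_H(-\log D))=c(TH)\prod_i\bigl(1-\frac{D_i}{1+D_i}\bigr)$, we get Aluffi's
formula \cite{Alu}
\begin{equation}\label{eqLog}
c(T_H(-\log D))\cap[H]=\sum_I(-1)^{|I|}c_*(\one_{D_I})=c_*(\one_C).
\end{equation}
Thus the push-forward of this class to $\overline C$ is the same for all
equivariant resolutions $(H,D)$, functorial or not.

\smallskip
For a smooth quasi-projective variety $M$, let $C_k(M)\subset M^k$ be the set of
$k$-tuples of distinct points. Let $\overline C_k(M)$ be its closure in
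$M^k\times\Hilb^k(M)$, which is proper over $M^k$. A point of $\overline C_k(M)$
consists of a tuple $x$ and a subscheme $S\subset M$ of length $k$ with underlying
cycle $\sum x_i$. It belongs to $C_k(M)$ exactly when $S$ is reduced. Let
$H_k=H_k(M)$ be the functorial resolution of $(\overline C_k(M),C_k(M))$, with
boundary $D$, and let $\pi\colon H_k\to M^k$ be the projection. A vector bundle
$E$ on $M$ gives a bundle $E^{[k]}$ with fibres $H^0(S,E)$ on $\overline C_k(M)$,
and hence on $H_k$.

\begin{defi}
Let a torus act on $M$ with finitely many fixed points, and let $E$ be an
equivariant bundle of rank $\dim M+1$. We set
\[
z_k(M,E)=\int_{H_k}c(T_{H_k}(-\log D))\,\frac{e(E^{[k]})}{c(E^{[k]})},
\qquad
Z(M,E)=\sum_{k\geq0}\frac{(-1)^k}{k!}\,z_k(M,E).
\]
For $M=V$ and the trivial bundle with fibre $W$, we write simply $z_k$ and
$Z_n=Z_n(w;d)$.
\end{defi}

Here $z_0=1$, and $z_k(M,E)$ has no terms of degree less than $k$. So $Z(M,E)$ and
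its logarithm are finite sums in each degree. Pushing forward by $\pi$ shows that
$\sigma_n^kz_k$ is a power series in $w$ and $d$. Therefore the homogeneous parts
of $Z_n$ lie in $\Q[w_1^{\pm1},\dots,w_n^{\pm1},d_0,\dots,d_n]$, and restricting
to a subtorus on which no $w_j$ vanishes amounts to a substitution. By naturality,
$Z_n$ is symmetric in the $w_j$ and in the $d_i$.

\begin{propo}\label{propTop}
If $F\colon(\C^n,0)\to(\C^{n+1},0)$ is $\A$-finite, weighted-homogeneous of type
$(w,d)$, and has a stabilisation, then
\[
(-1)^{n+1}\mu_I(F)=\frac{[\,c(W)\,Z_n\,]_{n+1}}{\delta_{n+1}}.
\]
\end{propo}

This is the only step in which the germ $F$ appears. We prove it in Section
\ref{secStab}.

\subsection*{Why one series serves for all $\boldsymbol n$}

\begin{propo}\label{propExp}
There is a power series $R\in\Q[[c_1,c_2,\dots]]$ such that $Z_n=\exp(-s_0R)$ for
every $n\geq1$.
\end{propo}

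\begin{proof}
\emph{Step 1: putting $w_{n+1}=d_{n+1}$ in $Z_{n+1}$ gives $Z_n$.}
We compare $(V,W)$ with $(V\oplus L,W\oplus L)$, where $L$ is a line. The
projection $V\oplus L\to L$ gives an invariant section of $L^{[k]}$ on
$\overline C_k(V\oplus L)$. It vanishes where $S\subset V$, so its zeros lie in
the open set $O$ where the projection to $V$ embeds $S$. Such an $S$ is the graph
of an $L$-valued function on a subscheme of $V$. Thus $O$ is the total space of
$L^{[k]}$ over $\overline C_k(V)$, the reduced $S$ form the part over $C_k(V)$,
and our section is the tautological one. By functoriality, the preimage of $O$ in
$H_k(V\oplus L)$ is the total space of $L^{[k]}$ over $H_k(V)$. Hence the section
cuts out $H_k(V)$ transversally, and along $H_k(V)$ the logarithmic tangent bundle
of $H_k(V\oplus L)$ is $T_{H_k(V)}(-\log D)\oplus L^{[k]}$. The factor
$e(L^{[k]})/c(L^{[k]})$ of the integrand therefore reduces
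$z_k(V\oplus L,W\oplus L)$ to $z_k(V,W)$.

\smallskip
\emph{Step 2: $(\log Z_n)/s_0$ is a power series in $w$ and $d$.}
For $k\geq1$ the constants form a subbundle $W\subset W^{[k]}$. So
$e(W)=d_0\cdots d_n$ divides $z_k$, and hence it divides $\log Z_n$. By symmetry,
it remains to show that $\log Z_n$ has at most a simple pole along $w_1=0$.

Compactify the first coordinate of $V$ to get $M=\PP^1\times\C^{n-1}$, with charts
$U_0$ and $U_\infty$ around its two fixed points $0$ and $\infty$. For $r=0,1$,
let $E_r$ be the trivial bundle $W$ with its first summand twisted by
$\OO_{\PP^1}(r\cdot[0])$. This summand has weight $d_0+rw_1$ at $0$ and weight
$d_0$ at $\infty$. Writing $w'=(w_2,\dots,w_n)$ and $d'=(d_1,\dots,d_n)$, we claim
that
\begin{equation}\label{eqProduct}
Z(M,E_r)=Z_n(w_1,w';\,d_0+rw_1,d')\cdot Z_n(-w_1,w';\,d_0,d').
\end{equation}
To see it, compute $z_k(M,E_r)$ by pushing forward to $M^k$ and localising there.
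For $i+j=k$ there are $\binom ki$ fixed points with $i$ entries $0$ and $j$
entries $\infty$. Each has an invariant neighbourhood in $U_0^i\times U_\infty^j$,
defined by asking that the two groups of points be disjoint. Over this
neighbourhood, $\overline C_k(M)$ equals
$\overline C_i(U_0)\times\overline C_j(U_\infty)$ and $E_r^{[k]}$ equals
$E_r^{[i]}\oplus E_r^{[j]}$. By \eqref{eqLog} we may use the resolution
$H_i(U_0)\times H_j(U_\infty)$ there. So the fixed point contributes
$z_i(U_0,E_r)\,z_j(U_\infty,E_r)$, and \eqref{eqProduct} follows.

Since $H_k(M)$ is proper over $(\C^{n-1})^k$, only $w_2,\dots,w_n$ occur in the
denominators of $Z(M,E_r)$ and of its logarithm. Taking logarithms in
\eqref{eqProduct} and subtracting the case $r=0$ from the case $r=1$, we find that
\begin{equation}\label{eqDiff}
\log Z_n(w;\,d_0+w_1,d')-\log Z_n(w;\,d_0,d')
\end{equation}
has no pole along $w_1=0$. Suppose that a homogeneous part of $\log Z_n$, expanded
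in increasing powers of $w_1$, begins with $g\,w_1^{-p}$, where $p\geq2$. The
coefficient of $w_1^{1-p}$ in the same part of \eqref{eqDiff} is
$\partial g/\partial d_0$, which must vanish. As $d_0$ divides $g$, this forces
$g=0$.

\smallskip
\emph{Step 3: conclusion.} This is the stable case of Stembridge's description of
supersymmetric polynomials \cite{Ste}. Fix $j$ and take $n\geq j$. By Step 2,
$[-(\log Z_{n+1})/s_0]_j$ is a polynomial of degree $j$, symmetric in $w$ and in
$d$. So it is a polynomial $\Phi(p,q)$ in
\[
p_i=\sum_l w_l^i,\qquad q_i=\sum_l d_l^i-\sum_l w_l^i,\qquad 1\leq i\leq j.
\]
Put $w_{n+1}=d_{n+1}=\lambda$. By Step 1,
\[
\Phi\bigl(p+(\lambda,\lambda^2,\dots,\lambda^j),\,q\bigr)=[-(\log Z_n)/s_0]_j,
\]
where now $p$, $q$ and $s_0$ refer to the remaining variables. These $p_i$ and
$q_i$ are algebraically independent. Hence $\Phi$ is invariant under translating
$p$ by the vectors $(\lambda,\dots,\lambda^j)$, which span $\C^j$, and so it
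depends only on $q$. Because $\log c=\sum_i(-1)^{i-1}q_i/i$, it is a polynomial
$R_j$ in $c_1,\dots,c_j$. By Step 1 the same polynomial works in all smaller
dimensions. By algebraic independence it does not depend on the choice of $n$. We
take $R=\sum_jR_j$.
\end{proof}

Now define
\begin{equation}\label{eqTau}
\tau=\frac{c\,(1-Z_n)}{s_0}=\sum_{i\geq0}\frac{(-s_0)^i}{(i+1)!}\,cR^{i+1},
\qquad \tau_j=[\tau]_j .
\end{equation}
Since $H_1(V)=V$, we have $z_1=s_0/c$ and $\tau_0=1$. Substituting
$c(W)Z_n=c(W)-s_0\,c(V)\,\tau$ and $\delta_{n+1}=s_0\sigma_n$ in Proposition
\ref{propTop} gives exactly \eqref{eqMain}. We still have to check that the
$\tau_j$ of \eqref{eqTau} are the polynomials listed in Theorem \ref{thmMain}.

\begin{re}
No bound on $n$ has been used. With the $\tau_j$ of \eqref{eqTau}, formula
\eqref{eqMain} holds in every dimension for germs which have a stabilisation. The
series $-R$ plays the role of the Master Series of \cite{KR}.
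\end{re}

\section{The $\mu_I$ formulas for $n\leq 5$}\label{secFormulas}

\subsection*{Points on a line}
For $n=1$, write $(w;a,b)$ instead of $(w_1;d_0,d_1)$.

\begin{propo}\label{propLine}
We have
\[
Z_1=\sum_{k\geq0}\frac{(-1)^k}{k!}\prod_{j=0}^{k-1}
\frac{(1+w-jw)(a-jw)(b-jw)}{w\,(1+a-jw)(1+b-jw)}.
\]
\end{propo}

\begin{proof}
Here $\overline C_k(\C)=\C^k$. The bundle $\OO^{[k]}$ has the basis
$1,x,\dots,x^{k-1}$, so $W^{[k]}$ is trivial with weights $a-jw$ and $b-jw$, for
$0\leq j<k$. By inclusion--exclusion, $\one_{C_k}=\sum m_\Delta\one_\Delta$, where
$\Delta$ runs over the diagonal subspaces of $\C^k$ and the $m_\Delta$ are
integers. Summing this identity over $\{1,\dots,q\}^k$ gives
$\sum m_\Delta q^{\dim\Delta}=q(q-1)\cdots(q-k+1)$, an identity of polynomials in
$q$. Taking $q=(1+w)/w$, we obtain
\[
c_*(\one_{C_k})=\sum m_\Delta(1+w)^{\dim\Delta}w^{k-\dim\Delta}
=\prod_{j=0}^{k-1}(1+w-jw).
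\]
The result follows from \eqref{eqLog}, as integration over $\C^k$ is division by
$w^k$.
\end{proof}

\subsection*{The series $\boldsymbol R$ up to degree five}
Consider the polynomial
\begin{align*}
\overline R={}&1-\tfrac12c_1+\tfrac16(2c_1^2-7c_2)-\tfrac14(c_1^3-5c_1c_2+4c_3)\\
&+\tfrac1{30}(6c_1^4-39c_1^2c_2+29c_1c_3+62c_2^2-29c_4)\\
&-\tfrac1{12}(2c_1^5-16c_1^3c_2+11c_1^2c_3+38c_1c_2^2-11c_1c_4-36c_2c_3+12c_5).
\end{align*}
Multiplying $c=1+c_1+c_2+\cdots$ repeatedly by $\overline R$ gives the following,
where the dots stand for terms of higher degree:
\begin{equation}\label{eqPowers}
\begin{aligned}
c\overline R={}&1+\tfrac12c_1-\tfrac16(c_1^2+c_2)+\tfrac1{12}(c_1^3-5c_1c_2)\\
&+\tfrac1{60}(-3c_1^4+17c_1^2c_2-32c_1c_3+54c_2^2+2c_4)\\
&+\tfrac1{60}(2c_1^5-13c_1^3c_2+23c_1^2c_3+9c_1c_2^2-33c_1c_4+50c_2c_3)+\cdots,\\
c\overline R^2={}&1-\tfrac1{12}(c_1^2+16c_2)+\tfrac1{12}(c_1^3+4c_1c_2-12c_3)\\
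&-\tfrac1{180}(13c_1^4+8c_1^2c_2+12c_1c_3-569c_2^2+168c_4)+\cdots,\\
c\overline R^3={}&1-\tfrac12c_1+\tfrac14(c_1^2-10c_2)
 -\tfrac18(c_1^3-18c_1c_2+16c_3)+\cdots,\\
c\overline R^4={}&1-c_1+\tfrac16(5c_1^2-22c_2)+\cdots,\\
c\overline R^5={}&1-\tfrac32c_1+\cdots,\qquad\qquad c\overline R^6=1+\cdots.
\end{aligned}
\end{equation}

\begin{propo}\label{propR}
The series $R$ agrees with $\overline R$ in degrees $\leq5$.
\end{propo}

\begin{proof}
We specialise Proposition \ref{propLine} to $a=0$ and to $a=2w$.

First let $a=0$, and write $x=b-w$ and $u=-w$. Then $s_0=0$ and $c_k=xu^{k-1}$, so
\eqref{eqTau} gives $\tau=cR$. In Proposition \ref{propLine}, the factor with
$j=0$ is $s_0/c$. Cancelling it before we set $a=0$, we find
\[
cR=\sum_{m\geq0}\frac1{(m+1)(1+mu)}\prod_{j=0}^{m-1}\frac{x+ju}{1+x+ju}.
\]
This series begins with $1+\frac12x$. Its parts of degrees $2,3,4,5$, written with
$u=1$ and $x^{(m)}=x(x+1)\cdots(x+m-1)$, are
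\begin{align*}
&-\tfrac12x(x+1)+\tfrac13x^{(2)}=-\tfrac16(x^2+x),\\[1mm]
&\tfrac12x(x^2+x+1)-\tfrac13x^{(2)}(2x+3)+\tfrac14x^{(3)}
 =\tfrac1{12}(x^3-5x^2),\\[1mm]
&-\tfrac12x(x^3+x^2+x+1)+\tfrac13x^{(2)}(3x^2+7x+7)-\tfrac14x^{(3)}(3x+6)
 +\tfrac15x^{(4)}\\
&\qquad=\tfrac1{60}(-3x^4+17x^3+22x^2+2x),\\[1mm]
&\tfrac12x(x^4+x^3+x^2+x+1)-\tfrac13x^{(2)}(4x^3+12x^2+18x+15)
 +\tfrac14x^{(3)}(6x^2+21x+25)\\
&\qquad-\tfrac15x^{(4)}(4x+10)+\tfrac16x^{(5)}
 =\tfrac1{60}(2x^5-13x^4+32x^3+17x^2).
\end{align*}
The same polynomials result from putting every $c_k$ equal to $x$ in
$c\overline R$. As $c$ is invertible, this substitution kills each homogeneous
part of $R-\overline R$ of degree $\leq5$. Two monomials have the same image only
if they have the same number of factors. So, up to degree five,
\[
R-\overline R=(\alpha+\beta c_1)(c_2^2-c_1c_3)+\gamma\,(c_2c_3-c_1c_4)
\]
for some $\alpha,\beta,\gamma\in\Q$.

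Now let $a=2w$. Then $s_0=2b$, and only the terms $k=0,1,2$ of $Z_1$ survive.
Adding them gives
\[
R=-\frac1{2b}\,\log\frac{1+w+2w(b-w)}{(1+2w)(1+b)(1+b-w)}.
\]
Table \ref{tab} lists the coefficients of $w,w^2,\dots,w^5$ in $c$ and in $R$ for
two values of $b$.

\begin{table}[ht]
\setlength{\extrarowheight}{4pt}
\begin{center}
\begin{tabular}{c c c}
$b$ & Coefficients of $c$ & Coefficients of $R$\\ \hline
$-w$ & $0,\ -2,\ 2,\ -2,\ 2$ & $0,\ \frac73,\ -2,\ \frac{51}5,\ -14$\\
$2w$ & $3,\ 1,\ -1,\ 1,\ -1$ &
 $-\frac32,\ \frac{11}6,\ -2,\ \frac{27}{10},\ -5$\\[1mm] \hline
\end{tabular}
\end{center}
\caption{Two specialisations with $a=2w$.}\label{tab}
\end{table}

In both rows, substituting the middle column in $\overline R$ reproduces the last
column. The first row therefore gives $4\alpha w^4-4\gamma w^5=0$, and the second
gives $4\alpha w^4+(12\beta-4\gamma)w^5=0$. Thus $\alpha=\beta=\gamma=0$.
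\end{proof}

By \eqref{eqTau} and Proposition \ref{propR}, for $j\leq5$ the coefficient of
$s_0^i$ in $\tau_j$ is $\frac{(-1)^i}{(i+1)!}[c\overline R^{i+1}]_{j-i}$. Reading
these terms from \eqref{eqPowers} gives the five polynomials of Theorem
\ref{thmMain}. The theorem is now proved, subject to Proposition \ref{propTop}.

\section{Stability, transversality and Euler characteristics}\label{secStab}

We now prove Proposition \ref{propTop}. The torus is $\C^*$, acting with the
weights and degrees of $F$. Being $\A$-finite, $F$ is a finite germ, and by the
Mather--Gaffney criterion it is stable away from the origin (see \cite{MNB}). By
homogeneity, $F\colon V\to W$ is a proper polynomial map with $F^{-1}(0)=\{0\}$,
whose multi-germ over each $y\neq0$ is stable.

Put $\rho(y)=\sum|y_i|^2$ and $B=\{\rho\leq\varepsilon\}$. Let $F_t$ be a
stabilisation, with $F_0=F$, defined near a compact neighbourhood $K$ of
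$F^{-1}(B)$. For small $t$, the set $F_t(\partial K)$ misses $B$, and
$X_t=F_t(K)\cap B$. Fix $k$, write $D$ also for $D\times W$, and set
\[
N=H_k(V)\times W,\qquad A=T_N(-\log D),\qquad \E=W^{[k]},\qquad
m=\dim N-\operatorname{rank}\E=n+1-k.
\]
Over $K^k\times W$, and over all of $N$ when $t=0$, the bundle $\E$ has the
holomorphic section
\[
\psi_t(h,y)=(F_t-y)|_S,
\]
where $S$ is the subscheme given by $h\in H_k(V)$. Its zeros outside $D$ are the
tuples $(x_1,\dots,x_k,y)$ in which the $x_i$ are distinct preimages of $y$.

\begin{lem}\label{lemTrans}
If $\psi_t(h,y)=0$ and the multi-germ of $F_t$ over $y$ is stable, then
$d\psi_t\colon A\to\E$ is surjective at $(h,y)$.
\end{lem}

\begin{proof}
Every polynomial vector field $\xi$ on $V$ lifts to a logarithmic vector field on
$H_k$. Indeed, put $\phi_\lambda(x)=x+\lambda\xi(x)$. The rule
$(x,S,\lambda)\mapsto(\phi_\lambda(x),\phi_\lambda(S),\lambda)$ defines a morphism
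to $\overline C_k\times\C$ on the Zariski open subset of $\overline C_k\times\C$
where $\phi_\lambda$ embeds $S$. It preserves $C_k\times\C$ and its complement. It
is \'etale along $\lambda=0$, because $\phi_\lambda$ is biholomorphic on any given
ball when $\lambda$ is small. By functoriality it lifts to a neighbourhood of
$H_k\times0$ in $H_k\times\C$, preserving $D\times\C$. The velocity $\tilde\xi$ of
this lift at $\lambda=0$ is the required field.

For $\zeta\in W$, differentiating $(F_t\circ\phi_\lambda-y-\lambda\zeta)|_S$ at
$\lambda=0$ gives
\[
d\psi_t(\tilde\xi,\zeta)=(dF_t(\xi)-\zeta)|_S.
\]
By Mather's infinitesimal criterion for stability, every germ of vector field
along $F_t$ at $F_t^{-1}(y)$ has the form $dF_t(\xi)-\zeta\circ F_t$, for germs of
vector fields $\xi$ on $V$ and $\zeta$ on $W$. After restricting to $S$ we may
replace $\xi$ by a polynomial field. We may also replace $\zeta\circ F_t$ by the
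constant $\zeta(y)$, because $F_t=y$ on $S$. Hence every element of $H^0(S,W)$ is
attained.
\end{proof}

Below, $\chi_c$ is the Euler characteristic with compact supports. The
\emph{number of zeros} of a smooth section, on a compact region on whose boundary
it does not vanish, is its intersection number with the zero section. We need the
logarithmic form of the Poincar\'e--Hopf theorem.

\begin{lem}\label{lemPH}
Let $\rho$ be a smooth real function on a complex manifold of dimension $m$, and
$D$ a divisor with simple normal crossings. Suppose that
$Y=\{\rho\leq\varepsilon\}$ is compact and that $\varepsilon$ is a regular value
of $\rho$ on every $D_I$. Then $\partial\rho$, as a section of
$\Omega^1(\log D)$, has $(-1)^m\chi_c(Y\setminus D)$ zeros on $Y$.
\end{lem}

\begin{proof}
Put $Y_I=Y\cap D_I$. Perturb $\rho$ in the interior of $Y$ so that each
$\rho|_{Y_I}$ is a Morse function with no critical point on a smaller $Y_J$. Near
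a point lying on exactly the $D_i=\{z_i=0\}$ with $i\in I$, the components of our
section are $z_i\,\partial\rho/\partial z_i$ for $i\in I$, and
$\partial\rho/\partial z_j$ for $j\notin I$. So the point is a zero precisely when
it is critical for $\rho|_{Y_I}$. In that case
$\partial\rho/\partial z_i\neq0$ for $i\in I$, and the zero has the same index as
that of $\partial(\rho|_{Y_I})$. This is $(-1)^{m-|I|}(-1)^\nu$, where $\nu$ is
the Morse index. By Morse theory on each $Y_I$, the total is
$\sum_I(-1)^{m-|I|}\chi(Y_I)=(-1)^m\chi_c(Y\setminus D)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propTop}]
For small $t\neq0$, let $Y_k$ be the zero set of $\psi_t$ over $K^k\times B$. We
claim that
\begin{equation}\label{eqChi}
\chi_c(Y_k\setminus D)=\frac{[\,c(W)\,z_k\,]_{n+1}}{\delta_{n+1}}.
\end{equation}
By Lemma \ref{lemTrans}, $\psi_t$ is transverse to zero on every $D_I$. So its
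zero set is smooth of dimension $m$, meets $D$ in a divisor with simple normal
crossings, and has logarithmic tangent bundle $\ker(d\psi_t\colon A\to\E)$. If
$k>n+1$, then $Y_k$ is empty and both sides of \eqref{eqChi} vanish. For
$k\leq n+1$ we count the zeros of $\partial\rho$ on $Y_k$ by Lagrange multipliers.

Let $\nabla$ be an $S^1$-invariant connection on $\E$, and let $P\to N$ be the
bundle of lines in $\E^*\oplus\C$. The bundle $\E\oplus A^*(1)$ has rank $\dim P$,
and it has the smooth section
\[
\Psi_t=\bigl(\psi_t,\ (\eta,\lambda)\mapsto
\eta\circ\nabla\psi_t+\lambda\,\partial\rho\bigr).
\]
At the zeros of $\psi_t$ we have $\nabla\psi_t=d\psi_t$.

\smallskip
\emph{The count for $t=0$.} The generator $v$ of the $\C^*$-action is a section of
$A$. Since $\psi_0$ is invariant, $d\psi_0(v)=0$ at its zeros, while
$\partial\rho(v)=\sum d_i|y_i|^2$. At a zero of $\Psi_0$ with $y\neq0$, evaluating
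on $v$ would give $\lambda=0$, and then Lemma \ref{lemTrans} would give $\eta=0$,
which is impossible. So all zeros of $\Psi_0$ lie over the origin of
$V^k\times W$, and they form a compact set. As $\Psi_0$ is $S^1$-invariant, it
pulls the equivariant Thom class back to a compactly supported lift of the Euler
class. By localisation, its number of zeros is
\[
\int_Pe(\E)\,e(A^*(1))=\int_Ne(\E)\,c_m(A^*-\E^*)
=(-1)^m\,\frac{[\,c(W)\,z_k\,]_{n+1}}{\delta_{n+1}}.
\]
The first equality is the push-forward formula for a projective bundle. The second
holds because $N=H_k\times W$ and $A=T_{H_k}(-\log D)\oplus W$.

\smallskip
\emph{The count for small $t\neq0$.} The part of $P$ over $K^k\times B$ is
compact, and $\Psi_0$ does not vanish on its boundary. Hence neither does
$\Psi_t$, and the two sections have the same number of zeros there. The first
component of $\Psi_t$ cuts out $P|_{Y_k}$ transversally. On $Y_k$, choose a smooth
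splitting of
\[
0\longrightarrow\E^*\xrightarrow{\ (d\psi_t)^*\ }A^*\longrightarrow
\Omega^1_{Y_k}(\log D)\longrightarrow0.
\]
The second component becomes
$(\eta+\lambda\eta_0,\ \lambda\,\partial\rho|_{Y_k})$ for some section $\eta_0$ of
$\E^*$. Its first entry is complex linear in $(\eta,\lambda)$, and cuts out the
copy $[-\eta_0:1]$ of $Y_k$ transversally, with its complex orientation. Thus the
zeros of $\Psi_t$ correspond to those of the logarithmic form
$\partial\rho|_{Y_k}$, and their numbers agree. In particular this form has no
zeros on $\rho=\varepsilon$, so Lemma \ref{lemPH} applies, and the number is
$(-1)^m\chi_c(Y_k\setminus D)$. Comparing the two counts proves \eqref{eqChi}.

\smallskip
Finally, let $B_r$ be the set of points of $B$ with exactly $r$ preimages under
$F_t$. The projection $Y_k\setminus D\to B$ is subanalytic, and it has
$k!\binom rk$ points over each point of $B_r$. Therefore
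\[
\sum_k\frac{(-1)^k}{k!}\chi_c(Y_k\setminus D)
=\sum_r\chi_c(B_r)\sum_k(-1)^k\binom rk=\chi_c(B_0)=1-\chi(X_t).
\]
By \eqref{eqChi} the left-hand side is $[c(W)Z_n]_{n+1}/\delta_{n+1}$, and by
\eqref{eqMu} the right-hand side is $(-1)^{n+1}\mu_I(F)$.
\end{proof}

\end{document}
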